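\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
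\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the operator formula for the spin Gromov--Witten theory of $\mathbb{P}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giacchetto, Kramer, Lewa\'nski and Sauvaget wrote the equivariant spin Gromov--Witten (GW) potential of $\P^1$ as a vacuum expectation of neutral fermions, and deduced the spin GW/Hurwitz correspondence for $\P^1$. Their proof relies on a dressing operator and, through the spin ELSV formula, on topological recursion. We give a proof that uses neither. The dressing operator is replaced by interpolation in one variable, and the spin ELSV formula is deduced from the dilaton equation and the polynomiality of equivariant integrals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Riemann sphere as a spin curve}

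By the work of Lee--Parker \cite{LP07} and Kiem--Li \cite{KL13}, the Gromov--Witten (GW) invariants of a surface with a smooth canonical divisor can be computed on that divisor, which carries a theta characteristic. The result is called spin GW theory. For the spin curve $(\P^1,\mc{O}(-1))$, it is defined by the class
\begin{equation}\label{eq:class}
	e\bigl(-R\pi_*f^*\mc{O}(-1)\bigr)\cap\bigl[\M_{g,n}(\P^1,d)\bigr]^{\mathrm{vir}},
\end{equation}
where $\pi$ and $f$ are the universal curve and map \cite{KL11}. When $d>0$, the first factor is the top Chern class of the vector bundle $R^1\pi_*f^*\mc{O}(-1)$.

\subsection{The operator formula}

We work in the equivariant setting of \cite{GKLS}. The torus acts on $\P^1$ with tangent weights $t$ at $0$ and $-t$ at $\infty$, and its double cover acts on $\mc{O}(-1)$ with weights $-t/2$ and $t/2$ at these points. In degree zero, \eqref{eq:class} is understood through localisation. Write $\mathbf{0}$ and $\boldsymbol{\infty}$ for the classes of the fixed points, and $\tau_k(\gamma)$ for the insertion $\psi^k\,\mathrm{ev}^*\gamma$. The possibly disconnected invariants are collected in the series
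\begin{equation}\label{eq:tau}
	\tau(x,x^\star;u,q)=\sum_{g\in\Z,\;d\ge0}(-8u)^{g-1}(-4q)^d
	\Bigl\langle\exp\Bigl(2\sum_{k\ge0}\bigl(x_k\tau_k(\mathbf{0})+x_k^\star\tau_k(\boldsymbol{\infty})\bigr)\Bigr)\Bigr\rangle^{\bullet}_{g,d}.
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{GKLS}.

\begin{introthm}[\cite{GKLS}]\label{thm:main}
With the operators defined in subsections~\ref{ss:fock} and~\ref{ss:B},
\[
	\tau(x,x^\star;u,q)=\Bigl\langle e^{\sum_i x_i\ms{B}_i}\,e^{\alpha_1}\Bigl(\frac qu\Bigr)^{H}e^{\alpha_{-1}}\,e^{\sum_j x_j^\star\ms{B}_j^\star}\Bigr\rangle .
\]
\end{introthm}

Setting $t=0$ gives the case of $\P^1$ of Lee's conjecture \cite{Lee20}. Let $\omega$ be the class of a point, and let $H_d^\bullet$ denote disconnected spin Hurwitz numbers and $\overline{c}_r$ spin completed cycles, normalised as in \cite{GKL25,GKLS}.

\begin{introcor}[\cite{GKLS}]\label{cor:GWH}
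If $\sum_i k_i=g-1+d$, the disconnected invariants without components of degree zero are
\[
	\bigl\langle\tau_{k_1}(\omega)\cdots\tau_{k_n}(\omega)\bigr\rangle^\bullet_{\emptyset,g,d}
	=\prod_{i=1}^n\frac{(-1)^{k_i}k_i!}{(2k_i)!}\cdot
	H_d^\bullet\bigl(\P^1,\mc{O}(-1);\overline{c}_{2k_1+1},\dots,\overline{c}_{2k_n+1}\bigr).
\]
\end{introcor}

\subsection{Strategy of proof and earlier work}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{GKLS}, which is modelled on Okounkov--Pandharipande \cite{OP06}. It starts by localising $\tau$ to double Hodge integrals, and we do the same. It then has two substantial steps, both of which we replace.

\emph{Integer arguments.} At positive odd integers, double Hodge integrals are given by the spin ELSV formula (Theorem~\ref{thm:ELSV}). This is imported from two papers: Giacchetto--Kramer--Lewa\'nski \cite{GKL25} showed, using Chiodo classes and the Givental action, that it is equivalent to a topological recursion, which Alexandrov--Shadrin \cite{AS23} then proved. We observe that the localisation formula already forces it. The vertex terms of a given degree span a $\C[u^{-1}]$-module. The dilaton equation makes this module stable under $\partial_u$, and polynomiality in $t$ controls its pairing with itself. Such a module is determined by a first-order expansion (Lemma~\ref{lem:rigid}), for which only the integrals with $2g-2+n\le2$ are needed.

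\emph{Formal arguments.} To pass from integers to formal variables, \cite{GKLS} establish a commutation relation by constructing a dressing operator in the manner of \cite{OOP20}. This is their main technical step. We free the variables one at a time, from left to right. Only a rational function of one variable occurs at each stage, so no commutation relation is needed (Lemma~\ref{lem:interp}).

The geometric input is thus virtual localisation \cite{GP99}, the string and dilaton equations, Mumford's relation $\lambda_g^2=0$, and $\int_{\M_{1,1}}\psi_1=\int_{\M_{1,1}}\lambda_1=\frac1{24}$.

\begin{remark}
The symmetric linearisation, the operator $\B$ and its values at positive integers are due to \cite{GKLS}; we prove what we use about them. Treating a correlator as a rational function of its first argument, with residues at negative integers, is the method used for quasi-polynomiality in \cite{DKOSS15,KLS19,KLPS19}. Bilinear localisation relations were used to determine other Hodge integrals in \cite{FP00,OP04}, and cut-and-join equations were obtained from relative stable maps in \cite{LLZ03}. Lemma~\ref{lem:rigid} is a Birkhoff factorisation argument, in the spirit of Givental's use of polynomiality in \cite{Giv96}.
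\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:background} fixes conventions and section~\ref{sec:loc} carries out the localisation. Sections~\ref{sec:hodge} and~\ref{sec:main} deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:GWH} from the spin ELSV formula. A reader who grants that formula, as \cite{GKLS} do, may stop there. Section~\ref{sec:ELSV} proves it. We do not revisit the further results of \cite{GKLS} on the $2$-BKP hierarchy and on targets of higher genus.

\subsection*{Notation}

We put
\[
	z'=\frac{z-1}2,\qquad \varsigma(w)=2\sinh\frac w2,\qquad \mc{S}(w)=\frac{\varsigma(w)}w,\qquad (a)_j=\frac{\Gamma(a+j)}{\Gamma(a)}\quad(j\in\Z).
\]
The letters $\mu,\nu,\rho$ denote tuples of positive odd integers, and $\OP_d$ is the set of partitions of $d$ into odd parts. For such a tuple $\mu$, and for $K=(k_1,\dots,k_n)\in\Z_{\ge0}^n$, we write
\[
	\mathfrak{z}_\mu=|\mathrm{Aut}(\mu)|\prod_i\mu_i,\qquad
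	c_\mu(u)=\prod_i\frac{(u\mu_i)^{\mu_i'}}{\mu_i'!},\qquad
	|K|=\sum_ik_i,\qquad \|K\|=\sum_i(2k_i+1).
\]
The symbol $[z^{K+1}]$ means $[z_n^{k_n+1}]\cdots[z_1^{k_1+1}]$, where we expand first at $z_1=0$, then at $z_2=0$, and so on. A Laurent series in $u$ is $O(u^a)$ if it contains no power of $u$ below $a$; here $a$ may be a half-integer. It is \emph{regular} if it lies in $\C[u^{-1}]$. Both terms apply entrywise to vectors and operators. A regular series which is $O(u)$ is zero.

\section{Neutral fermions and double Hodge integrals}\label{sec:background}

This section collects standard facts about the two sides of the spin ELSV formula.

\subsection{The Fock space}\label{ss:fock}

Neutral fermions $\phi_k$, $k\in\Z$, satisfy $\{\phi_k,\phi_l\}=(-1)^k\delta_{k+l,0}$, and those with $k<0$ kill the vacuum $\ket0$. Let $\Fock$ be spanned by the products of an even number of fermions applied to $\ket0$. It carries a symmetric bilinear form with $\phi_k^*=(-1)^k\phi_{-k}$, and has an orthonormal basis $\ket\lambda$ indexed by strict partitions. We write $\langle A\rangle=\bra0A\ket0$ and ${:}\phi_k\phi_l{:}=\phi_k\phi_l-\langle\phi_k\phi_l\rangle$. Define
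\begin{equation}\label{eq:E}
	\hat\E_m(w)=\frac12\sum_{k\in\Z}(-1)^ke^{(k-m/2)w}\,{:}\phi_{k-m}\phi_{-k}{:}\,,\qquad
	\E_m(w)=\hat\E_m(w)+\frac{\delta_{m,0}}4\coth\frac w2,
\end{equation}
and $\alpha_m=\E_m(0)$ for odd $m$. (These operators carry a superscript $B$ in \cite{GKLS}.) We use three standard consequences of the anticommutation relations; see \cite{DJKM82,GKL25}.
\begin{itemize}
	\item We have $\hat\E_0(w)=\sum_{r\text{ odd}}\mc{F}_rw^r/r!$, where $\mc{F}_r\ket\lambda=(\sum_i\lambda_i^r)\ket\lambda$. The \emph{energy} is $H=\mc{F}_1$, with eigenspaces $\Fock_d$. The operator $\E_m$ lowers energy by $m$.
	\item We have $\alpha_m^*=\alpha_{-m}$ and $[\alpha_m,\alpha_n]=\frac m2\delta_{m+n,0}$. The vectors $\alpha_{-\mu}\ket0=\prod_i\alpha_{-\mu_i}\ket0$ with $\mu\in\OP_d$ form an orthogonal basis of $\Fock_d$, with square norms $\mathfrak{z}_\mu/2^{\ell(\mu)}$.
	\item We have $[\alpha_1,\E_m(w)]=\varsigma(w)\E_{m+1}(w)$, and hence
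	\begin{equation}\label{eq:conjE}
		e^{\alpha_1}\E_m(w)e^{-\alpha_1}=\sum_{i\ge0}\frac{\varsigma(w)^i}{i!}\E_{m+i}(w).
	\end{equation}
\end{itemize}
We extend scalars to $\C(\!(u)\!)$. Linear functionals on $\Fock$ are called covectors, and $(a,b)_d$ is the induced pairing of the restrictions of two covectors to $\Fock_d$. Finally, we set
\[
	F=\tfrac13\mc{F}_3,\qquad G=e^{\alpha_1}e^{uF}.
\]
The operator $G$ is invertible and fixes $\ket0$.

\subsection{Double Hodge integrals}

Let $\Lambda(s)=\sum_i s^i\lambda_i$.

\begin{definition}
For $g\ge0$ and $n\ge1$ with $2g-2+n>0$, set
\[
	\HH_{g,n}(z)=2^{2g-2+n}\int_{\M_{g,n}}\Lambda(2)\Lambda(-1)\prod_{i=1}^n\frac{z_i}{1-z_i\psi_i}.
\]
Set also $\HH_{0,1}=\frac1{2z_1}$, $\HH_{0,2}=\frac{z_1z_2}{z_1+z_2}$, and $\HH_{g,n}=0$ for $g<0$. The disconnected series is
\begin{equation}\label{eq:H}
	\HH(z_1,\dots,z_n)=\sum_{P}\prod_{I\in P}\sum_g u^{g-1+|I|}\,\HH_{g,|I|}(z_I),
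\end{equation}
where $P$ runs over the set partitions of $\{1,\dots,n\}$. For $n=0$ it equals $1$.
\end{definition}

Since $\lambda$-classes are compatible with forgetting a point, the string and dilaton equations give
\begin{equation}\label{eq:SD}
	\HH_{g,n+1}(z_0,z)=\Bigl(2z_0\sum_{i=1}^nz_i+2(2g-2+n)z_0^2\Bigr)\HH_{g,n}(z)+O(z_0^3)\qquad(n\ge1).
\end{equation}
The unstable cases are checked directly. The stable series with $2g-2+n\le2$ are
\begin{equation}\label{eq:low}
\begin{aligned}
	\HH_{0,3}&=2z_1z_2z_3,&\qquad \HH_{0,4}&=4z_1z_2z_3z_4(z_1+z_2+z_3+z_4),\\
	\HH_{1,1}&=\tfrac1{12}(z_1+z_1^2),& \HH_{1,2}&=\tfrac16z_1z_2(z_1+z_2+z_1^2+z_1z_2+z_2^2).
\end{aligned}
\end{equation}

The following is the spin ELSV formula of \cite{GKL25,AS23} for completed $3$-cycles, with the Hurwitz numbers written as vacuum expectations. We prove it in section~\ref{sec:ELSV}.

\begin{theorem}\label{thm:ELSV}
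For every tuple $\mu$ of positive odd integers, $c_\mu\,\HH(\mu)=\langle G\alpha_{-\mu}\rangle$.
\end{theorem}

\section{Localisation of the equivariant potential}\label{sec:loc}

Here we express $\tau$ as a pairing between two covectors, one for each fixed point.

\begin{definition}
For $K\in\Z_{\ge0}^n$, the \emph{vertex} $Z_K=Z_K(u)$ is the covector given by
\[
	Z_K\,\alpha_{-\mu}\ket0=u^{-|K|-n}\,c_\mu\,[z^{K+1}]\,\HH(z_1,\dots,z_n,\mu).
\]
\end{definition}

The factors $\HH_{0,1}(z_i)$ and $\HH_{0,2}(z_i,z_j)$ do not contribute to $Z_K$, by homogeneity.

\begin{proposition}\label{prop:loc}
With $x_K=\prod_ix_{k_i}$, we have
\begin{equation}\label{eq:loc}
	\tau=\sum_{n,s,d\ge0}\ \sum_{K\in\Z_{\ge0}^n,\ L\in\Z_{\ge0}^s}\frac{x_K\,x^\star_L}{n!\,s!}\,u^{|K|+|L|}\Bigl(\frac qu\Bigr)^d\bigl(Z_K(u/t),Z_L(-u/t)\bigr)_d .
\end{equation}
\end{proposition}

\begin{proof}
Virtual localisation \cite{GP99} gives a sum over bipartite graphs, possibly disconnected, weighted by the inverse of the number of automorphisms. Legs with an insertion of $\mathbf{0}$ lie over $0$, and the others lie over $\infty$. An edge of degree $m$ contributes
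\[
	\frac1m\cdot\frac{\prod_{i=1}^{m-1}(it/m-t/2)}{(-1)^m(m!)^2(t/m)^{2m}}
	=\begin{cases}
		\dfrac{(m^{m'}/m'!)^2}{m\,16^{m'}(-t^2)^{m'+1}}&\text{for odd }m,\\[2ex]
		0&\text{for even }m.
	\end{cases}
\]
The numerator on the left is the Euler class of $H^1(f^*\mc{O}(-1))$. A vertex over $0$ of genus $h$, with edges of degrees $\mu_1,\dots,\mu_\ell$ and legs $K=(k_1,\dots,k_n)$, contributes
\begin{equation}\label{eq:vertex}
	\Bigl(-\frac{t^2}2\Bigr)^{h-1+\ell}\int_{\M_{h,n+\ell}}
	\frac{\Lambda(2/t)\Lambda(-1/t)\prod_it\psi_i^{k_i}}{\prod_j(t/\mu_j-\psi_{n+j})}
	=\frac{t^{|K|+1-h}}{(-8)^{h-1}(-4)^\ell\,2^n}\,[z^{K+1}]\,\HH_{h,n+\ell}(z,\mu).
\end{equation}
The right-hand side also gives the factors $t/\mu_1$, $-\frac{t^2}{2}(t/\mu_1+t/\mu_2)^{-1}$ and $t(-t/\mu_1)^{k_1}$ of the three unstable vertices. Over $\infty$ we replace $t$ by $-t$. Vertices with $n=\ell=0$ may be ignored: as $\lambda_h^2=0$, they contribute only for $h=2$, and then the terms over $0$ and $\infty$ cancel.

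We now distribute the normalisation of \eqref{eq:tau}, using $g-1=\sum(h-1)+\#\{\text{edges}\}$. Multiply each vertex by $(-8u)^{h-1}(-4)^\ell2^n$ and each edge by $(-8u)(-4q)^m/16$. With $v=u/t$, an edge of odd degree becomes
\[
	\frac2m\Bigl(\frac qu\Bigr)^m\cdot v\,c_m(v)\cdot(-v)\,c_m(-v).
\]
Move the factors $\pm v\,c_m(\pm v)$ to the two ends of the edge. A vertex over $0$ then becomes
\[
	u^{|K|}\cdot v^{-|K|-n}c_\mu(v)\cdot v^{h-1+n+\ell}\,[z^{K+1}]\,\HH_{h,n+\ell}(z,\mu).
\]
Once its edges are numbered, a graph consists of the edge degrees and, over each fixed point, a set partition of the edges and legs with a genus for each block. Summing over the set partitions and genera gives \eqref{eq:H} on each side. The numbering and the factors $2/m$ give the weight $2^{\ell(\mu)}/\mathfrak{z}_\mu$ to the partition $\mu\in\OP_d$ of all edge degrees. This is the pairing $(\,\cdot\,,\cdot\,)_d$.
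\end{proof}

\section{The vertex in operator formalism}\label{sec:hodge}

The aim of this section is an explicit formula for $Z_K$.

\subsection{The $\B$-operators}\label{ss:B}

\begin{definition}[\cite{GKLS}]
Set
\begin{equation}\label{eq:B}
	\B(z)=e^{uz^3/12}\sum_{j,l\in\Z}\frac{(z+l+1)_{2j-1-l}}{(z'+1)_j}\,(uz)^j\,[w^{2j-1}]\,\mc{S}(w)^z\varsigma(w)^l\,\E_l(w).
\end{equation}
For $k\ge0$, let $\B_k=[z^{k+1}]\B(z)$ and $\ms{b}_k(u)=u^{-k-1}\B_k$. The operators of Theorem~\ref{thm:main} are
\[
	\ms{B}_k=\frac1u\,[z^{k+1}]\Bigl(\B(tz)\big|_{u\mapsto u/t}\Bigr)=u^k\,\ms{b}_k(u/t),\qquad
	\ms{B}_k^\star=\ms{B}_k^*\big|_{t\mapsto-t}.
\]
\end{definition}

The summand $(j,l)=(0,0)$ of \eqref{eq:B} is $\frac1{2z}$, and every other non-zero summand has $l\le2j-1$. A matrix element of $\B(z)$ involves a single $l$, so it lies in $\C(z)(\!(u)\!)$. We write $\Bb(z)=\B(z)-\frac1{2z}$ and $\ms{b}_K=\ms{b}_{k_1}\cdots\ms{b}_{k_n}$.

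\begin{remark}
Our $\B(z)$ is $\B(z,uz)$ in \cite{GKLS}. The displayed definitions in the arXiv version of that paper have $k+m/2$ in the exponent of \eqref{eq:E} and omit the summand $(0,0)$ of \eqref{eq:B}. These are misprints: the computations there use the forms given here.
\end{remark}

\begin{lemma}\label{lem:conj}
For every odd integer $m$, positive or negative,
\[
	G\alpha_{-m}G^{-1}=(um)^{m'}\lim_{z\to m}\frac{\B(z)}{\Gamma(z'+1)}.
\]
In particular, $\B(m)$ raises energy by at most $m$ when $m>0$, and
\begin{equation}\label{eq:Gmu}
	G\alpha_{-\mu}\ket0=c_\mu\,\B(\mu_1)\cdots\B(\mu_\ell)\ket0 .
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $e^{uF}$ multiplies $\phi_{k+m}\phi_{-k}$ by the exponential of
\[
	\tfrac u3\bigl((k+m)^3-k^3\bigr)=um\bigl(k+\tfrac m2\bigr)^2+\tfrac1{12}um^3 .
\]
Therefore
\[
	e^{uF}\alpha_{-m}e^{-uF}=e^{um^3/12}\sum_{a\ge0}\frac{(2a)!}{a!}(um)^a\,[w^{2a}]\,\E_{-m}(w).
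\]
Applying \eqref{eq:conjE} and writing $a=m'+j$, we get
\[
	G\alpha_{-m}G^{-1}=(um)^{m'}e^{um^3/12}\sum_{j\ge-m',\ l\ge-m}\frac{(m+2j-1)!}{(m+l)!\,(m'+j)!}\,(um)^j\,[w^{2j-1}]\,\mc{S}(w)^m\varsigma(w)^l\E_l(w).
\]
The coefficient of a non-zero summand of $\B(z)/\Gamma(z'+1)$ is $(z+l+1)_{2j-1-l}/\Gamma(z'+j+1)$. At $z=m$ it equals the ratio of factorials above if $j\ge-m'$ and $l\ge-m$, and it vanishes otherwise.
\end{proof}

\begin{lemma}\label{lem:b}
The operator $\ms{b}_k$ lowers energy by at most $2k+1$, and its part lowering energy by $2k+1$ is $\alpha_{2k+1}/(\frac12)_{k+1}$. It is regular, with constant term
\begin{equation}\label{eq:limit}
	2^{2k+1}k!\,[w^{2k+1}]\,e^{\alpha_1}\E_0(w)e^{-\alpha_1}.
\end{equation}
\end{lemma}

\begin{proof}
The term $e^{uz^3/12}/2z$ contributes to $\B_k$ at most a scalar multiple of $u^{(k+2)/3}$, and $(k+2)/3<k+1$. Every other summand of \eqref{eq:B} is $(uz)^j$ times a power series in $z$. It therefore contributes only if $j\le k+1$, which forces $l\le2k+1$, and only with powers of $u$ up to $u^{k+1}$. Either bound can be attained only by taking $j=k+1$ and setting $z=0$ in everything except $(uz)^j$. This gives
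\[
	\frac{(2k+1)!}{(\frac12)_{k+1}}\,[w^{2k+1}]\sum_{l\ge0}\frac{\varsigma(w)^l}{l!}\E_l(w),
\]
which is \eqref{eq:limit} by \eqref{eq:conjE}. Its term $l=2k+1$ is $\alpha_{2k+1}/(\frac12)_{k+1}$.
\end{proof}

\subsection{Interpolation in one variable}

\begin{lemma}\label{lem:interp}
Let $\mc{A}$ be $\B$ or $\Bb$, and let $N\in\Z$. Let $f$ be a polynomial in $z_1^{\pm1},\dots,z_s^{\pm1}$ and the $(z_i+z_j)^{-1}$. Suppose that $[u^N]\langle\mc{A}(\mu_1)\cdots\mc{A}(\mu_s)\rangle=f(\mu)$ for all positive odd $\mu_i$. Then, for $0\le n\le s$ and $K\in\Z_{\ge0}^n$,
\[
	[u^N]\bigl\langle\B_{k_1}\cdots\B_{k_n}\,\mc{A}(\mu_{n+1})\cdots\mc{A}(\mu_s)\bigr\rangle
	=[z^{K+1}]\,f(z_1,\dots,z_n,\mu_{n+1},\dots,\mu_s).
\]
\end{lemma}

\begin{proof}
Assume the statement for some $n<s$. The covector $\bra0\B_{k_1}\cdots\B_{k_n}$ and the vector $\mc{A}(\mu_{n+2})\cdots\mc{A}(\mu_s)\ket0$ each involve finitely many energies, by Lemmata~\ref{lem:b} and~\ref{lem:conj}. Hence
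\[
	[u^N]\bigl\langle\B_{k_1}\cdots\B_{k_n}\,\mc{A}(y)\,\mc{A}(\mu_{n+2})\cdots\mc{A}(\mu_s)\bigr\rangle
\]
is a finite sum of rational functions of $y$. It agrees with the rational function $[z^{K+1}]f(z_1,\dots,z_n,y,\mu_{n+2},\dots,\mu_s)$ at all positive odd integers, so the two are equal. Now take the coefficient of $y^{k_{n+1}+1}$.
\end{proof}

\begin{theorem}\label{thm:vertex}
For every $K$, we have $Z_K=\bra0\ms{b}_KG$.
\end{theorem}

\begin{proof}
By \eqref{eq:Gmu}, Theorem~\ref{thm:ELSV} says that $\HH(\mu)=\langle\B(\mu_1)\cdots\B(\mu_s)\rangle$. Apply Lemma~\ref{lem:interp} to each coefficient in $u$ and use \eqref{eq:Gmu} again. This shows that $Z_K$ and $\bra0\ms{b}_KG$ agree on every $\alpha_{-\mu}\ket0$.
\end{proof}

\section{The potential in operator formalism}\label{sec:main}

It remains to glue the two vertices.

\subsection{The equivariant formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
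By Theorem~\ref{thm:vertex},
\[
	u^{|K|}Z_K(u/t)=\bra0\ms{B}_{k_1}\cdots\ms{B}_{k_n}e^{\alpha_1}e^{uF/t},\qquad
	u^{|L|}Z_L(-u/t)^*=e^{-uF/t}e^{\alpha_{-1}}\ms{B}^\star_{l_s}\cdots\ms{B}^\star_{l_1}\ket0 .
\]
The sum over $d$ in \eqref{eq:loc} places $(q/u)^H$ between these two expressions. The factors $e^{\pm uF/t}$ cancel because $F$ commutes with $H$. The sums over $K$ and $L$ give the two exponentials.
\end{proof}

\subsection{The non-equivariant limit}

\begin{proof}[Proof of Corollary~\ref{cor:GWH}]
At $t=0$, the operator $\ms{B}_k$ is $u^k$ times \eqref{eq:limit}. Put $t=0$ and $x^\star=0$ in Theorem~\ref{thm:main}, and divide by the value at $q=0$. This removes the components of degree zero on the left, and replaces $\E_0$ by $\hat\E_0$ on the right. Comparing coefficients, with $|K|=g-1+d$, gives
\[
	\bigl\langle\tau_{k_1}(\omega)\cdots\tau_{k_n}(\omega)\bigr\rangle^\bullet_{\emptyset,g,d}
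	=\prod_{i=1}^n\frac{(-1)^{k_i}k_i!}{(2k_i)!}\cdot
	\frac{2^{1-g}}{(d!)^2}\Bigl\langle\alpha_1^d\,\prod_{i=1}^n\frac{\mc{F}_{2k_i+1}}{2k_i+1}\,\alpha_{-1}^d\Bigr\rangle .
\]
The second factor is the required spin Hurwitz number, by Gunningham's character formula \cite{Gun16} and the definition of completed cycles through odd power sums \cite{Lee20,GKL25}.
\end{proof}

\section{The spin ELSV formula}\label{sec:ELSV}

In this last section we prove Theorem~\ref{thm:ELSV}. We use Proposition~\ref{prop:loc} and the three lemmata of section~\ref{sec:hodge}, none of which depends on it.

\subsection{Two constraints on the vertex}

Let $\mc{L}_d\subset\Fock_d^*(\!(u)\!)$ be the $\C[u^{-1}]$-module spanned by the restrictions of all the $Z_K$ to $\Fock_d$.

\begin{lemma}\label{lem:constraints}
For $a,b\in\mc{L}_d$, the series $(a(u),b(-u))_d$ is regular. Moreover, $\partial_u\mc{L}_d\subset\mc{L}_d$.
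\end{lemma}

\begin{proof}
Connected invariants of positive degree are integrals of equivariant classes over proper stacks, so they are polynomials in $t$. Those of degree zero are given by \eqref{eq:vertex} with $\ell=0$ and $n\ge1$. They are polynomials too, because $\lambda_h^2=0$ makes them vanish unless $|K|\ge h-1$. The first claim now follows from \eqref{eq:loc}.

In particular, $\gamma=Z_{(1)}\ket0=u^{-2}[z_0^2]\HH(z_0)$ is regular. By \eqref{eq:H} and \eqref{eq:SD},
\[
	[z_0^2]\,\HH(z_0,z_1,\dots,z_s)=\bigl(2u(2u\partial_u-s)+u^2\gamma\bigr)\HH(z_1,\dots,z_s).
\]
As $c_\mu$ is a constant times $u^{(d-\ell(\mu))/2}$, this gives
\[
	Z_{(1,K)}=\Bigl(4\partial_u+\frac{2(\|K\|-d)}u+\gamma\Bigr)Z_K\qquad\text{on }\Fock_d .
\]
So $\partial_uZ_K$ restricts to an element of $\mc{L}_d$. The second claim follows, since $\partial_u$ preserves $\C[u^{-1}]$.
\end{proof}

These constraints reduce the computation of $\mc{L}_d$ to first order in $u$.

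\begin{lemma}\label{lem:rigid}
Suppose that there is $R=1+uF+O(u^2)$ in $\mathrm{End}(\Fock_d)[\![u]\!]$ such that $\theta R\in\mc{L}_d$ for every constant covector $\theta\in\Fock_d^*$. Then $ae^{-uF}$ is regular for every $a\in\mc{L}_d$.
\end{lemma}

\begin{proof}
If $a\in\mc{L}_d$ is $O(u)$, then $(a(u),\theta R(-u))_d$ is regular and $O(u)$, so it vanishes for all $\theta$. As $R$ is invertible, $a=0$. Apply this to $\partial_u(\theta R)-(\theta F)R$, which lies in $\mc{L}_d$ and is $O(u)$. We obtain $\partial_uR=FR$, that is, $R=e^{uF}$. For any $a\in\mc{L}_d$, write $ae^{-uF}=b+O(u)$ with $b$ regular. Then $a-bR$ lies in $\mc{L}_d$ and is $O(u)$, so it vanishes.
\end{proof}

\subsection{The initial cases}

To construct $R$ we need Theorem~\ref{thm:ELSV} in the range $2g-2+n\le2$. Define connected correlators by $\langle A_1\cdots A_n\rangle=\sum_P\prod_{I\in P}\langle\prod_{i\in I}A_i\rangle^\circ$, keeping the order within each block, and put
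\[
	C_{g,n}(z,\mu_2,\dots,\mu_n)=[u^{g-1+n}]\bigl\langle\B(z)\B(\mu_2)\cdots\B(\mu_n)\bigr\rangle^\circ\qquad(g\in\Z).
\]
This is a rational function of $z$. For $n\ge2$ it is unchanged if we add scalars to the operators, so we may replace $\B$ by $\Bb$.

Say that a term of an operator has \emph{excess} $2N-1-l$ if it is proportional to $u^N$ and lowers energy by $l$. By \eqref{eq:B}, all terms of $\Bb(z)$ have excess at least $0$. Since energy changes add up to zero, $C_{g,n}$ collects the products of terms of total excess $2g-2+n$.

\begin{lemma}\label{lem:low}
If $2g-2+n\le2$, then $C_{g,n}=\HH_{g,n}$.
\end{lemma}

\begin{proof}
For one point, the summands $(0,0)$ and $(1,0)$ of \eqref{eq:B} give
\begin{equation}\label{eq:onepoint}
	\langle\B(z)\rangle=e^{uz^3/12}\Bigl(\frac1{2z}+u\,\frac{z(z+2)}{24}+O(u^2)\Bigr)=\frac1{2z}+u\,\frac{z+z^2}{12}+O(u^2),
\end{equation}
as required. Now fix $\mu=(\mu_1,\dots,\mu_n)$ with $n\ge1$. We determine $C_{g,n+1}(z,\mu)$ from its behaviour at $z=0$, at its poles, and at infinity. Let $\ket p=\exp(\sum_mp_m\alpha_{-m})\ket0$, with $m$ positive and odd, and put
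\[
	T=\bra0G\ket p,\qquad T_z=\bra0\bigl(\B(z)-\langle\B(z)\rangle\bigr)G\ket p .
\]
By \eqref{eq:Gmu}, the derivatives $\partial_{p_{\mu_1}}\cdots\partial_{p_{\mu_n}}$ of $\log T$ and of $T_z/T$ at $p=0$ are respectively
\[
	c_\mu\sum_gu^{g-1+n}C_{g,n}(\mu)\qquad\text{and}\qquad c_\mu\sum_gu^{g+n}C_{g,n+1}(z,\mu).
\]
Only the summands of \eqref{eq:B} with $l\ge1$, and hence $j\ge1$, contribute to $T_z$.

\emph{At zero.} The summand $(1,1)$ is $\frac{2uz}{1+z}\alpha_1$. Modulo $z^3$, the summands with $j=2$ are given by \eqref{eq:limit} with $k=1$. Thus
\[
	\bra0\bigl(\B(z)-\langle\B(z)\rangle\bigr)=\bra0\bigl(2u(z-z^2)\alpha_1+4u^2z^2e^{\alpha_1}Fe^{-\alpha_1}\bigr)+O(z^3).
\]
Since $\bra0\alpha_1G=\bra0GH$ and $e^{\alpha_1}Fe^{-\alpha_1}G=\partial_uG$, we find
\[
	T_z/T=\Bigl(2u(z-z^2)\sum_mmp_m\partial_{p_m}+4u^2z^2\partial_u\Bigr)\log T+O(z^3).
\]
The monomial $c_\mu u^{g-1+n}$ has degree $g-1+(|\mu|+n)/2$ in $u$, so
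\[
	C_{g,n+1}(z,\mu)=\bigl(2|\mu|z+2(2g-2+n)z^2\bigr)C_{g,n}(\mu)+O(z^3),
\]
exactly as in \eqref{eq:SD}.

\emph{Poles.} The poles of $T_z$ come from $1/(z'+1)_j$. They are simple and lie at negative odd integers $z=-m$. By Lemma~\ref{lem:conj}, the residue of $\B(z)$ there is a constant times $u^{m'+1}G\alpha_mG^{-1}$, whose vacuum expectation is zero. As $\alpha_m\ket p=\frac m2p_m\ket p$, the residue of $T_z/T$ is a constant times $u^{m'+1}p_m$. Hence $C_{g,n+1}(z,\mu)$ is a polynomial in $z$, except that $C_{0,2}(z,\mu_1)$ may have a simple pole at $-\mu_1$.

\emph{At infinity.} Apart from scalars, the summand $(j,l)$ of \eqref{eq:B} is
\[
	\frac{(uz)^j}{(z'+1)_j}\,(z+l+1)_r\,[w^r]\,\mc{S}(w)^{z+l}\hat\E_l(w),\qquad r=2j-1-l\ge0,
\]
and has excess $r$. The first factor tends to $(2u)^j$ as $z\to\infty$, and $\mc{S}(w)=1+w^2/24+\cdots$. Put $A=\sum_j(2u)^j\alpha_{2j-1}$. The summands with $r=0$, $1$ and $2$ add up to
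\[
	A+O(z^{-1}),\qquad O(z),\qquad \tfrac1{12}uz^3A+O(z^2).
\]
The prefactor $e^{uz^3/12}$ adds another $\frac1{12}uz^3A+O(z^2)$ in excess $2$, and the scalars are given by \eqref{eq:onepoint}. So all terms of excess at most $2$ in $(1-\frac16uz^3)\Bb(z)$ are $O(z^2)$. With $\chi=2g-2+(n+1)$, it follows that
\[
	C_{g,n+1}-\tfrac16z^3\,C_{g-1,n+1}=O(z^2)\quad\text{for }\chi\le2,\qquad\text{and}\qquad C_{0,2}=O(1).
\]
By \eqref{eq:low}, the $\HH_{g,n+1}$ satisfy the same bounds.

We conclude by induction on $\chi\le2$. For $\chi<0$, both $C_{g,n+1}$ and $\HH_{g,n+1}$ vanish. Otherwise, the induction hypothesis shows that their difference $D$ is $O(z^3)$ at zero and $O(z^2)$ at infinity. If $(g,n+1)\ne(0,2)$, then $D$ is a polynomial, so $D=0$. In the remaining case $(z+\mu_1)D$ is a polynomial of degree at most $1$, and again $D=0$.
\end{proof}

We restate this as an approximate form of Theorem~\ref{thm:vertex}. Put $\xi_K=Z_KG^{-1}$.

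\begin{corollary}\label{cor:approx}
On $\Fock_e$, we have $\bra0\ms{b}_K=O(u^{(e-\|K\|)/2})$ and $\xi_K-\bra0\ms{b}_K=O(u^{(e-\|K\|+3)/2})$.
\end{corollary}

\begin{proof}
The first bound holds because the terms of $\B_k$ have excess at least $0$.

Let $\overline\HH$ be defined by \eqref{eq:H} with $\HH_{0,1}$ left out. Both $\overline\HH(\mu_1,\dots,\mu_s)$ and $\langle\Bb(\mu_1)\cdots\Bb(\mu_s)\rangle$ are sums of products of connected terms with $2g-2+n\ge0$. Such a product carries $u^{(s+\chi)/2}$, where $\chi$ is the sum of the numbers $2g-2+n$. By Lemma~\ref{lem:low}, the two series therefore agree up to $O(u^{(s+3)/2})$.

Put $v_\mu=\Bb(\mu_1)\cdots\Bb(\mu_\ell)\ket0$. By \eqref{eq:Gmu} and inclusion--exclusion on the factors $\frac1{2\mu_i}$, we have $\xi_Kv_\mu=u^{-|K|-n}[z^{K+1}]\overline\HH(z,\mu)$. Lemma~\ref{lem:interp}, with $s=n+\ell$, then gives
\begin{equation}\label{eq:approx}
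	\bigl(\xi_K-\bra0\ms{b}_K\bigr)v_\mu=O(u^{(\ell-\|K\|+3)/2}).
\end{equation}
We now argue by induction on $e$, taking $\mu\in\OP_e$. The component of $v_\mu$ of energy $i<e$ is $O(u^{(\ell-i)/2})$, again because excesses are non-negative. By the induction hypothesis, its contribution satisfies the bound \eqref{eq:approx}. Hence so does the contribution of the only other component, which is $c_\mu^{-1}e^{uF}\alpha_{-\mu}\ket0$ by \eqref{eq:Gmu}. The second bound follows, since $c_\mu=O(u^{(e-\ell)/2})$ and $e^{uF}$ is invertible over $\C[\![u]\!]$.
\end{proof}

\subsection{Induction on the degree}

\begin{proof}[Proof of Theorem~\ref{thm:ELSV}]
We claim that every $\xi_K$ is regular. Granting this, $\xi_\emptyset-\bra0$ is regular, and it is $O(u)$ by Corollary~\ref{cor:approx}. So it vanishes, and $Z_\emptyset=\bra0G$ is the statement of the theorem.

We prove the claim on $\Fock_d$, assuming it on $\Fock_e$ for all $e<d$. For an odd partition $\rho$, put $\eta_\rho=\prod_i(\frac12)_{\rho_i'+1}\cdot\xi_{(\rho_1',\rho_2',\dots)}$. By Lemma~\ref{lem:b} and Corollary~\ref{cor:approx},
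\begin{equation}\label{eq:triangular}
	\eta_\rho\big|_{\Fock_e}=\begin{cases}
		O(u^{(e-|\rho|)/2})&\text{if }e<|\rho|,\\
		\bra0\alpha_\rho+O(u^{3/2})&\text{if }e=|\rho|,\\
		O(u^{(e-|\rho|+3)/2})&\text{if }e>|\rho|.
	\end{cases}
\end{equation}
For $e<d$, the error terms in the last two lines are regular, so they vanish.

Fix $\nu\in\OP_d$. Starting from $\eta_\nu$, we clear the energies $d-1,d-2,\dots,0$ by Gaussian elimination. At each stage, the covector at hand is regular and $O(u^{(e-d)/2})$ on every $\Fock_e$ with $e<d$. On the highest $\Fock_e$ not yet cleared, it thus equals $\sum_{\rho\in\OP_e}a_\rho\bra0\alpha_\rho$, with $a_\rho$ regular and $O(u^{(e-d)/2})$. Subtract $\sum_\rho a_\rho\eta_\rho$. By \eqref{eq:triangular}, this clears $\Fock_e$, leaves the energies strictly between $e$ and $d$ untouched, and preserves regularity and the bounds below $e$. On $\Fock_d$ it makes a change of order $O(u^{3/2})$, which is $O(u^2)$ as only integer powers occur.

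We end with a $\C[u^{-1}]$-linear combination $\zeta_\nu$ of the $\xi_K$ which vanishes below energy $d$ and equals $\bra0\alpha_\nu+O(u^2)$ on $\Fock_d$. The restriction of $\zeta_\nu G$ to $\Fock_d$ lies in $\mc{L}_d$. As $e^{\alpha_1}-1$ lowers energy, this restriction equals
\[
	\zeta_\nu e^{uF}=\bra0\alpha_\nu(1+uF)+O(u^2).
\]
The $\bra0\alpha_\nu$ form a basis of $\Fock_d^*$, so these covectors are the rows of an operator $R$ as in Lemma~\ref{lem:rigid}. We conclude that $Z_Ke^{-uF}=\xi_Ke^{\alpha_1}$ is regular on $\Fock_d$ for every $K$. Since $\xi_K(e^{\alpha_1}-1)$ is regular on $\Fock_d$ by the induction hypothesis, so is $\xi_K$.
\end{proof}

\begin{remark}
No integral of genus greater than one was evaluated in the proof, so these provide a check. For $\mu=(1)$ the theorem reads $\HH(1)=\frac12e^{u/3}$, which predicts $\HH_{2,1}(1)=\frac1{36}$. The known values in genus two give
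\[
	8\int_{\M_{2,1}}\bigl(\psi_1^4+\lambda_1\psi_1^3+\lambda_2\psi_1^2-2\lambda_1\lambda_2\psi_1\bigr)
	=8\Bigl(\frac1{1152}+\frac1{480}+\frac7{5760}-\frac2{2880}\Bigr)=\frac1{36}.
\]
\end{remark}

\end{document}
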